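\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}^{(\eps)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
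\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp asymptotics of Lyapunov exponents and synchronisation by noise for systems of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The top Lyapunov exponent of a gradient system of $n$ stochastic reaction-diffusion equations on the circle is determined to leading order in the noise intensity $\eps$. For the sombrero potential it equals $-(n-1)\eps+o(\eps)$, for every $n\geq2$ and every viscosity. For general Morse--Bott potentials it is bounded above in terms of an explicit stochastic flow on the set of minima. A matching lower bound holds under a non-degeneracy condition, which is automatic when the minima form hypersurfaces. Synchronisation by small noise follows, on tori of any length, for all rotationally invariant and all two-component potentials in this class.
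\end{abstract}

\noindent\textbf{MSC 2020}: 60H15, 37H15, 37L30, 35K57

\tableofcontents

\section{Introduction}

This work is concerned with the top Lyapunov exponent $\ltop$ of the system
\begin{equation}\label{eq:spde}
(\partial_t-\kappa\Delta)u=-\nabla V(u)+\sqrt{2\eps}\,\xi\quad\text{on }\RR_{>0}\times\TT,\qquad u|_{t=0}=f.
\end{equation}
Here $\TT=\RR/\mathbb Z$, the unknown $u$ and the space-time white noise $\xi$ take values in $\RR^n$, $V\geq0$ is a confining potential, and $\eps,\kappa>0$. The sign of $\ltop$ is the key to \emph{synchronisation by noise}. This is the existence of an invariant random point which attracts every compact subset of $L^2(\TT;\RR^n)$ in probability, in the pull-back sense.

For systems, this question was first treated by Gess and Tsatsoulis \cite{GT}. Their main theorem deals with potentials
\begin{equation}\label{eq:radial}
V(u)=g(|u|^2)\ \text{ vanishing exactly for }|u|\in\{r_1,\dots,r_m\},\qquad r_i>0,\quad g''(r_i^2)>0,
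\end{equation}
such as the sombrero potential $\frac14(|u|^2-1)^2$. For $\kappa$ above a threshold depending on $g$ it gives
\begin{equation}\label{eq:GT}
\limsup_{\eps\searrow0}\frac{\ltop}{\eps}\leq-\Big(n-\frac52\Big)\sum_{i=1}^m\frac{\p_i}{r_i^2},
\end{equation}
where $\p_i$ is the limiting mass of the $i$-th sphere. Their constant improves to $n-2$ as $\kappa\nearrow\infty$. Negativity is thus obtained under three restrictions: $n\geq3$, large viscosity (equivalently, a short torus), and rotational symmetry. Their synchronisation theorem asks in addition that $V$ be a perturbation of $\frac14|u|^4$.

Our first result removes the restrictions on $n$ and $\kappa$ and replaces \eqref{eq:GT} by the exact limit.

\begin{theorem*}[see Corollary~\ref{cor:radial} below]
Let $n\geq2$ and let $V$ satisfy \eqref{eq:radial} and Assumption~\ref{ass:gen}. For every $\kappa_0>0$, as $\eps\searrow0$ and uniformly in $\kappa\geq\kappa_0$,
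\[
\frac{\ltop}{\eps}=-(n-1)\sum_{i=1}^m\frac{\p_i}{r_i^2}+o(1),\qquad
\p_i\propto\frac{r_i^{n-1}}{\sinh\big(r_i\sqrt{g''(r_i^2)/\kappa}\big)},\quad\sum_{i=1}^m\p_i=1 .
\]
\end{theorem*}

This is a special case of a result without symmetry. Suppose that $\M=V^{-1}(0)$ consists of compact manifolds $\M_1,\dots,\M_m$ of dimensions $d_i\geq0$, and that $\nabla^2V$ is non-degenerate in the normal directions. Let $\lambda_j(w)$ be the positive eigenvalues of $\nabla^2V(w)$ at $w\in\M$, and set
\begin{equation}\label{eq:theta}
\theta^{(\kappa)}(w):=\prod_j\bigg(2\sqrt\kappa\,\sinh\sqrt{\frac{\lambda_j(w)}{4\kappa}}\bigg)^{-1},\qquad
\p_i:=\frac{(2\pi\eps)^{-d_i/2}\int_{\M_i}\theta^{(\kappa)}}{\sum_{l}(2\pi\eps)^{-d_l/2}\int_{\M_l}\theta^{(\kappa)}} .
\end{equation}
To each component we attach a rate $s_i$ and an exponent $\Lambda_i=\Lambda_i^{(\kappa)}$.
\begin{enumerate}[a.]
\item Non-degenerate minima, $d_i=0$: we put $s_i:=1$, and $-\Lambda_i$ is the smallest eigenvalue of $\nabla^2V$ at $\M_i$.
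\item Degenerate minima, $d_i\geq1$: we put $s_i:=\eps$, and $\Lambda_i$ is the top Lyapunov exponent of
\begin{equation}\label{eq:flow}
\dd w=\nabla_{\M}\log\theta^{(\kappa)}(w)\,\dd t+\sqrt2\,P_w\circ\dd B\qquad\text{on }\M_i .
\end{equation}
Here $P_w$ is the projection onto $T_w\M$ and $B$ is a Brownian motion in $\RR^n$.
\end{enumerate}

\begin{theorem*}[see Theorems~\ref{thm:upper} and \ref{thm:sharp} below]
Under Assumptions~\ref{ass:gen} and \ref{ass:MB}, for every $n\geq1$ and $\kappa>0$,
\[
\ltop\leq\sum_{i=1}^m\p_i\,s_i\,\big(\Lambda_i+o(1)\big)\qquad\text{as }\eps\searrow0 .
\]
If each $\M_i$ contains a regular point (Definition~\ref{def:reg}), then equality holds, uniformly in $\kappa\geq\kappa_0$ for every $\kappa_0>0$. A component of dimension $n-1\geq1$ always contains a regular point.
\end{theorem*}

Equality can fail without regular points, see Example~\ref{ex:product}. For closed curves $\Lambda_i$ is explicit and negative, see Corollary~\ref{cor:curves}. The consequences for the solution flow $\varphi_t$ of \eqref{eq:spde} are as follows.

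\begin{theorem}[Synchronisation by noise]\label{thm:sync}
Let Assumption~\ref{ass:gen} hold.
\begin{enumerate}[i.]
\item If $\ltop<0$, then synchronisation by noise occurs. Moreover, almost surely, for every bounded $K\subset L^2(\TT;\RR^n)$,
\[
\limsup_{t\nearrow\infty}\frac1t\log\diam_{\|\cdot\|_\infty}\varphi_t(K)\leq\ltop .
\]
\item Let Assumption~\ref{ass:MB} hold and let $\kappa>0$. If all $\Lambda_i$ are negative, then i.\ applies for all sufficiently small $\eps$. This is so under \eqref{eq:radial} for every $n\geq2$. It is also so if all $d_i\leq1$, and hence always if $n=2$.
\end{enumerate}
\end{theorem}

We do not settle whether the sombrero potential synchronises for \emph{all} $\eps,\kappa>0$. Proposition~\ref{prop:sombrero} is a partial result: for each $\kappa_0>0$, possible exceptions with $\kappa\geq\kappa_0$ are confined to a compact set of parameters. In particular, for large viscosity no restriction on $\eps$ is needed. None of our thresholds is claimed to be uniform as $\kappa\searrow0$.

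\subsection{Motivation and applications}

Applications of \eqref{eq:spde} to sampling, field theory and spin systems are described in \cite[Section~1.1]{GT}. Several of them lie outside the range of \eqref{eq:GT}. The complex-valued Ginzburg--Landau equation, which is the amplitude equation of the stochastic Swift--Hohenberg equation \cite{BHP}, has $n=2$. A torus of length $L$ corresponds to $\kappa=L^{-2}$. Polynomial potentials of degree above four are not covered by the synchronisation theorem of \cite{GT}. Theorem~\ref{thm:sync} applies in each of these situations.

\subsection{Literature}

\paragraph{Literature on synchronisation by noise}
Scalar equations can be handled by order preservation \cite{FGSb}. Without an order, the basic strategy is due to Flandoli, Gess and Scheutzow \cite{FGSa}: local stability is combined with control arguments. It was carried out for \eqref{eq:spde} in \cite{GT}, and Section~\ref{sec:sync} follows it as well. Working in the supremum norm is what allows us to drop the quartic structure.

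\paragraph{Literature on motion along manifolds of equilibria}
Reduction by the limit map of the deterministic flow goes back to Katzenberger \cite{Ka} and, for SPDEs, to Funaki \cite{Fu}; see also \cite{Ad,AM}. Vorkastner \cite{Vo} compares planar radial SDEs with a flow on the circle to estimate approach times. Lyapunov exponents of oscillators are computed by formal phase reduction in \cite{TT}. The exponents of gradient Brownian flows on spheres and curves are classical \cite{Ba,Ch}. That the slow motion should govern $\ltop$ is suggested in \cite{GT}. Convergence on finite time intervals does not prove this, since rare events can change a Lyapunov exponent \cite{Ki}.

\paragraph{Literature on lower bounds}
For parabolic systems it is already difficult to exclude the value $-\infty$. Hairer and Rosati \cite{HR} and Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} do so for other classes of equations, by showing that noise destabilises high frequencies. We use the same mechanism, implemented by comparing two nearby paths. We also use the Dirichlet quotient \cite{Gh} and spectral barriers in the spirit of \cite{CFNT}.

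\subsection{Notation}

We write $\C=C^0(\TT;\RR^n)$. The symbol $\|\cdot\|$ denotes supremum norms and the associated operator norms, $\|\cdot\|_p$ is the $L^p(\TT)$ norm, and $\bar h=\int_\TT h$. Vectors in $\RR^n$ are identified with constant functions. We put
\[
\V(u)=\int_\TT V(u),\qquad \U_\delta^i=\{f\in\C:\dist(f,\M_i)<\delta\},\qquad\U_\delta=\bigcup_i\U^i_\delta .
\]
An arbitrary $\kappa_0>0$ is fixed and $\kappa\geq\kappa_0$. Except in Sections~\ref{sec:beyond} and \ref{sec:sync} we take $\eps\leq1$. Constants $c,C>0$ depend only on $V$ and $\kappa_0$ unless indicated otherwise.

\subsection{Assumptions and general framework}

\begin{assumption}\label{ass:gen}
$V\in C^4(\RR^n;\RR_{\geq0})$ has derivatives of polynomial growth, and there are $c_0,C_0>0$ such that
\begin{enumerate}[i.]
\item $\nabla^2V\geq-C_0$, and $(\nabla V(a)-\nabla V(b))\cdot(a-b)\geq c_0|a-b|^2-C_0|a-b|$ for all $a,b\in\RR^n$;
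\item there are balls of arbitrarily large radius on which $\nabla^2V\geq c_0$.
\end{enumerate}
\end{assumption}

Both conditions hold if $\nabla^2V\geq c_0$ outside a ball, as is assumed in \cite{GT}. For i., note that every segment meets this ball in a set of bounded length.

\begin{assumption}[Morse--Bott minima]\label{ass:MB}
The set $\M=V^{-1}(0)$ is the disjoint union of $m\geq1$ compact connected smooth submanifolds $\M_i$ without boundary, and $\ker\nabla^2V(w)=T_w\M$ for $w\in\M$. If some $d_i\geq1$, then $V$ is either $C^\infty$ or rotationally invariant.
\end{assumption}

Let $\mu_i$ be the smallest eigenvalue of $\nabla^2V(w)$ for $w\in\M_i$. Let $E_w$ be its eigenspace and $P_w$ the orthogonal projection onto $E_w$. If $d_i\geq1$, then $\mu_i=0$ and $E_w=T_w\M$.

\begin{definition}\label{def:reg}
A point $w\in\M_i$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item for every $a\in\RR^n\setminus\{0\}$ there is $\tau\in E_w$ with $\nabla^3V(w)[\tau,a,\cdot]\neq0$;
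\item the Riemann curvature operators $R(\tau,\tau')$ of $\M_i$ at $w$ span the antisymmetric endomorphisms of $T_w\M$. This is automatic for $d_i\leq1$.
\end{enumerate}
\end{definition}

\paragraph{Solution map}
Let $f\in\C$ and let $z$ be a continuous $\C$-valued path with $z(0)=0$. We denote by $S_t(f,z)$ the solution of
\[
u(t)=\ee^{t\kappa\Delta}f-\int_0^t\ee^{(t-s)\kappa\Delta}\nabla V(u(s))\,\dd s+z(t).
\]
Then $\varphi_tf=S_t(f,\sqrt\eps Z)$, where $(\partial_t-\kappa\Delta)Z=\sqrt2\,\xi$ and $Z(0)=0$. The map $S_t$ is $C^3$. Its derivatives are bounded and uniformly continuous on bounded sets, uniformly in $\kappa$; see Appendix~\ref{app:sup}. The flow $\varphi$ is a white noise random dynamical system over the time shifts $\vartheta_t$, and it extends to $L^2$ \cite[Appendix~A]{GT}.

\paragraph{Invariant measure}
Let $X$ be the centred Gaussian field with $\bar X=0$ and covariance $(-\Delta)^{-1}$. Equation \eqref{eq:spde} is reversible and ergodic with respect to the Gibbs measure $\nu$ given by
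\begin{equation}\label{eq:gibbs}
\int G\,\dd\nu\ \propto\ \int_{\RR^n}\Exp\big[G(u)\,\ee^{-\V(u)/\eps}\big]\,\dd a,\qquad u=a+\sqrt{\eps/\kappa}\,X,
\end{equation}
see \cite[Chapter~7 and Section~8.6]{DPZ} and \cite[Appendix~A]{GT}. Unless an initial condition is specified, $u$ is the stationary solution.

\paragraph{Linearisation and top Lyapunov exponent}
Let $J(t,s)$ be the propagator of
\begin{equation}\label{eq:lin}
(\partial_t-\kappa\Delta)h=-\nabla^2V(u)h .
\end{equation}
By the subadditive ergodic theorem, almost surely,
\begin{equation}\label{eq:lyap}
\ltop:=\lim_{t\nearrow\infty}\frac1t\log\|J(t,0)\|_{L^2\to L^2}=\lim_{t\nearrow\infty}\frac1t\Exp\log\|J(t,0)\|_{L^2\to L^2}\in[-\infty,C_0].
\end{equation}
By \eqref{eq:J}, the operator norm on $\C$ gives the same number.

\subsection{Structure of the proof}

In \cite{GT}, $\ltop$ is bounded by the mean of the top eigenvalue of $\kappa\Delta-\nabla^2V(u)$. This loses terms of order $\eps$, which is the order of the answer. We measure a tangent vector $h$ at $f$ by $y=D\Phi(f)h$ instead, where $\Phi(f)\in\M$ is the limit of the deterministic flow. The pair $(\Phi(f),y)$ moves only through the noise. A Taylor expansion in the noise shows that it follows the derivative of a stochastic flow on $\M$. Reversibility identifies this flow as \eqref{eq:flow}, so the contributions of the non-constant modes never have to be computed. Since $h-y$ is contracted at a rate of order one, the upper bound follows.

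For the lower bound, $h$ must spend almost all of its time in a cone where $h\approx y$. A rare excursion of $u$ may throw $h$ out of this cone and towards high frequencies. To bring it back, we compare $u$ with a path $u+\phi$ of almost the same law. The perturbation $\phi$ is chosen so that the \emph{difference} of the two tangent vectors has a substantial slow component. At least one of the two vectors must then return to the cone. The return takes much less time than the wait for the next excursion.

\subsection{Outline}

Section~\ref{sec:asym} contains the small noise expansions. Section~\ref{sec:lyap} derives the upper and lower bounds and evaluates them in examples. Theorem~\ref{thm:sync} is proved in Section~\ref{sec:sync}. The appendices collect geometric facts and a priori bounds.

\section{Asymptotic analysis}\label{sec:asym}

In this section and the next, Assumptions~\ref{ass:gen} and \ref{ass:MB} are in force.

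\subsection{Concentration of the invariant measure}

Let $\rho_i$ be the probability measure on $\M_i$ with density proportional to $\theta^{(\kappa)}$. The following is a case of Laplace's method \cite{ER,GT}. We include the short proof.

\begin{lemma}\label{lem:laplace}
Let $\delta>0$ be small and let $G$ be bounded and continuous on $\U^i_\delta$. As $\eps\searrow0$, uniformly in $\kappa\geq\kappa_0$,
\[
\nu(\C\setminus\U_\delta)\leq\ee^{-c_\delta/\eps},\qquad
\int_{\U_\delta^i}G\,\dd\nu=\p_i\Big(\int G\,\dd\rho_i+o(1)\Big).
\]
\end{lemma}

\begin{proof}
The assumptions give $V\geq c\,\dist(\cdot,\M)^2$ on $\RR^n$. Hence, for $u$ as in \eqref{eq:gibbs} and every small $\alpha>0$,
\begin{equation}\label{eq:dom}
\ee^{-\V(u)/\eps}\leq\exp\big(-\alpha\,\dist(a,\M)^2/\eps+2\alpha\|X\|^2/\kappa_0\big).
\end{equation}
By Fernique's theorem we can fix $\alpha$ with $\Exp\exp(4\alpha\|X\|^2/\kappa_0)<\infty$. If $u\notin\U_\delta$, then $\dist(a,\M)\geq\delta/2$ or $\|X\|^2\geq\kappa_0\delta^2/(4\eps)$. This part of the integral in \eqref{eq:gibbs} is therefore exponentially small.

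For $u\in\U_\delta^i$ write $a=w+\sqrt\eps\,\zeta$, with $w\in\M_i$ and $\zeta\perp T_w\M$. By \eqref{eq:dom} and dominated convergence, this part equals $\eps^{(n-d_i)/2}$ times
\[
\int_{\M_i}G(w)\,\Big(\int\ee^{-\frac12\zeta\cdot\nabla^2V(w)\zeta}\,\dd\zeta\Big)\,\Exp\,\ee^{-\frac1{2\kappa}\int_\TT X\cdot\nabla^2V(w)X}\,\dd w+o(1),
\]
uniformly in $\kappa$. Each positive eigenvalue $\lambda$ of $\nabla^2V(w)$ contributes the factor
\[
\sqrt{\frac{2\pi}{\lambda}}\ \prod_{k\geq1}\Big(1+\frac{\lambda}{4\pi^2\kappa k^2}\Big)^{-1}=\frac{\sqrt{2\pi}}{2\sqrt\kappa\,\sinh\sqrt{\lambda/(4\kappa)}} .
\]
Normalising gives the claim.
\end{proof}

Note that $\p_i\geq c\,\eps^{n/2}$, so exponentially small errors are negligible for every component.

\subsection{The asymptotic phase}

For $w\in\M_i$ put $L_w=-\kappa\Delta+\nabla^2V(w)-\mu_i$ and $\Pi_wh=P_w\bar h$. The heat semigroup commutes with constant matrices. Hence there is $\gamma>0$ with
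\begin{equation}\label{eq:gap}
\|\ee^{-tL_w}-\Pi_w\|\leq C\ee^{-2\gamma t},
\end{equation}
and each derivative in $w$ obeys a bound of the same form.

\begin{lemma}\label{lem:phase}
There are $\delta_0,\gamma>0$ and a $C^3$ map $\Phi:\U_{\delta_0}\to\M$ such that
\[
\|S_t(f,0)-\Phi(f)\|\leq C\ee^{-\gamma t}\,\dist(f,\M).
\]
The derivatives of $\Phi$ are bounded and uniformly continuous, uniformly in $\kappa$. If $w\in\M_i$ and $d_i\geq1$, then $D\Phi(w)=\Pi_w$.
\end{lemma}

\begin{proof}
Near an isolated minimum $\Phi$ is constant, and the claim is linearised stability. Let $d_i\geq1$ and $w_0\in\M_i$. Let $\mathcal X$ be the space of continuous $v:[0,\infty)\to\C$ with finite norm $\sup_t\ee^{\gamma t}\|v(t)\|$. Put $\mathcal N_w(v)=\nabla V(w+v)-\nabla^2V(w)v$. For $(w,v)\in\M_i\times\mathcal X$, the identity $S_t(f,0)=w+v(t)$ is equivalent to the two equations
\begin{align*}
v(t)&=(\ee^{-tL_w}-\Pi_w)(f-w)-\int_0^t(\ee^{-(t-s)L_w}-\Pi_w)\mathcal N_w(v(s))\,\dd s+\int_t^\infty\Pi_w\mathcal N_w(v(s))\,\dd s,\\
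0&=\Pi_w(w-f)+\int_0^\infty\Pi_w\mathcal N_w(v(s))\,\dd s .
\end{align*}
For $w$ near $w_0$ we may compose the second equation with $P_{w_0}$, which is injective on $T_w\M$.

Since $\mathcal N_w(0)=0$ for all $w\in\M_i$, the map $(w,v)\mapsto\mathcal N_w(v)\in\mathcal X$ is smooth if $V$ is smooth. If $V$ is $C^4$ and rotationally invariant, write $w=Ow_0$ with a rotation $O$ depending smoothly on $w$. Then $\mathcal N_w(v)=O\mathcal N_{w_0}(O^{-1}v)$ is $C^3$, with derivatives uniformly continuous on bounded sets.

At $(f,w,v)=(w_0,w_0,0)$ the linearisation of the system in $(w,v)$ is the identity. The implicit function theorem gives $w=\Phi(f)$ and $\|v\|_{\mathcal X}\leq C\|f-w_0\|$. It also gives $D\Phi(w_0)=\Pi_{w_0}$. The constants depend on $\kappa$ only through \eqref{eq:gap}. The local definitions agree, because $\Phi(f)=\lim_tS_t(f,0)$.
\end{proof}

Fix $t_0\geq2$ so large that
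\[
\|\ee^{-t_0L_w}-\Pi_w\|\leq\tfrac14,\qquad\|S_{t_0}(f,0)-\Phi(f)\|\leq\tfrac12\dist(f,\M),\qquad\ee^{-c_0t_0}\leq\tfrac12 .
\]
To $f\in\U_\delta^i$ and $h\in\C$ we associate
\[
w=\Phi(f),\qquad y=y(f,h):=\begin{cases}D\Phi(f)h,&d_i\geq1,\\ \Pi_wh,&d_i=0.\end{cases}
\]
For a path $z$ on $[0,t_0]$, primes denote the state after one step:
\[
f'=S_{t_0}(f,z),\qquad h'=\ee^{\mu_it_0}D_fS_{t_0}(f,z)h,\qquad w'=\Phi(f'),\qquad y'=y(f',h').
\]
The step is called \emph{quiet} if $\|z\|\leq\delta^2$. For $z=\sqrt\eps Z$ and small $\eps$, this has probability at least $1-\ee^{-c_\delta/\eps}$, by \eqref{eq:Z}.

\begin{lemma}\label{lem:step}
Let $\delta$ be small, $f\in\U^i_\delta$, and let the step be quiet. Then $f'\in\U_\delta^i$ and
\begin{equation}\label{eq:step}
|y'-y|\leq C\delta\|h\|,\qquad\|h'-y'\|\leq\tfrac14\|h-y\|+C\delta\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dist(f',\M_i)\leq\delta/2+C\delta^2<\delta$. Both $f$ and $f'$ are within $C\delta$ of $w$. Up to errors of size $C\delta\|h\|$ we therefore have $h'=\ee^{-t_0L_w}h$, $y=\Pi_wh$ and $y'=\Pi_wh'$. It remains to use $\Pi_w\ee^{-t_0L_w}=\Pi_w$ and $(\ee^{-t_0L_w}-\Pi_w)y=0$.
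\end{proof}

\subsection{Asymptotic expansion of one step}

Let $d_i\geq1$. Denote by $\psi_t$ the stochastic flow of \eqref{eq:flow}, and by $\G=\G^{(\kappa)}$ the generator of $(\psi_t(w),D\psi_t(w)y)$. The process $\psi_t(w)$ has generator $\Delta_\M+\nabla_\M\log\theta^{(\kappa)}\cdot\nabla_\M$, which is symmetric in $L^2(\rho_i)$. By definition,
\[
\Lambda_i=\lim_{t\nearrow\infty}\frac1t\int\Exp\log\|D\psi_t(w)\|\,\rho_i(\dd w).
\]

\begin{lemma}\label{lem:gen}
Let $d_i\geq1$ and let $F$ be smooth on $T\M_i$ away from the zero section. Let $f\in\U_\delta^i$, $|y|=1$, $\|h-y\|\leq2\sqrt\delta$ and $z=\sqrt\eps Z$. Then
\begin{equation}\label{eq:gen}
\Exp\big[(F(w',y')-F(w,y))\one_{\mathrm{quiet}}\big]=\eps t_0\big(\G F(w,y)+o(1)\big).
\end{equation}
Here $o(1)$ vanishes, uniformly in $f,h,\kappa$, when first $\eps\searrow0$ and then $\delta\searrow0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Taylor expansion.} The map $\Psi(f,z)=\Phi(S_{t_0}(f,z))$ is $C^3$, and $\Psi(f,0)=\Phi(f)$. Thus
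\[
G_{f,h}(z):=F\big(\Psi(f,z),D_f\Psi(f,z)h\big)=F(w',y')
\]
satisfies $G_{f,h}(0)=F(w,y)$. Its second derivative in $z$ is bounded and uniformly continuous in $(f,h,z)$. The first order term has expectation zero, since $Z$ and the quiet event are symmetric. As $\|f-w\|+\|h-y\|\leq C\sqrt\delta$, the left side of \eqref{eq:gen} equals
\[
\tfrac\eps2\,\Exp D^2G_{w,y}(0)[Z,Z]+\eps\,o(1).
\]
The function $\zeta(t)=D_zS_t(w,0)z$ solves $\zeta(t)=z(t)-\int_0^t\ee^{(t-s)\kappa\Delta}\nabla^2V(w)\zeta(s)\,\dd s$, and $\Pi_w$ annihilates the integral. Hence $D_z\Psi(w,0)Z=P_w\bar Z(t_0)$, where $\bar Z(t_0)$ has covariance $2t_0\,\mathrm{Id}$. Define the $C^1$ map
\[
b(w):=\frac1{2t_0}\Exp D_z^2\Psi(w,0)[Z,Z]\in\RR^n,\qquad w\in\M_i .
\]
Since $y$ is tangent, $D_f\Psi(w,z)y$ is the derivative $\partial_y$ of $\Psi(\cdot,z)$ along $\M_i$. Extend $F$ smoothly to a neighbourhood in $\RR^{2n}$. The chain rule gives \eqref{eq:gen} with $\G F$ replaced by
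\begin{equation}\label{eq:genb}
DF[(b,\partial_yb)]+\sum_{j=1}^nD^2F\big[(P_we_j,\partial_yP_we_j)^{\otimes2}\big].
\end{equation}
This equals $\G F$ if $b$ is the It\^o drift $b_*$ of \eqref{eq:flow} in $\RR^n$.

\emph{Step 2: identification of the drift.} Fix $\kappa$, and let $\phi_1,\phi_2$ be smooth on $\RR^n$. On functions of $w$ alone, \eqref{eq:genb} defines an operator $\mathcal A$. It is the generator of \eqref{eq:flow} plus $Y:=(b-b_*)\cdot\nabla$. Put $\tilde\phi_j=(\phi_j\circ\Phi)\one_{\U_\delta^i}$. By Step 1 and Lemmas~\ref{lem:laplace} and \ref{lem:step},
\[
\Exp\big[\tilde\phi_1(u(0))\big(\tilde\phi_2(u(t_0))-\tilde\phi_2(u(0))\big)\big]=\eps t_0\,\p_i\Big(\int\phi_1\,\mathcal A\phi_2\,\dd\rho_i+o(1)\Big).
\]
By reversibility the left side is symmetric in $\phi_1,\phi_2$. Hence $\int\phi_1Y\phi_2\,\dd\rho_i=\int\phi_2Y\phi_1\,\dd\rho_i$. The choice $\phi_1=1$ gives $\int Y\phi\,\dd\rho_i=0$ for all $\phi$. With $\phi=\phi_1\phi_2$ we get $2\int\phi_1Y\phi_2\,\dd\rho_i=0$. Thus $b=b_*$.
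\end{proof}

The next lemma provides functions $F$ for which $\G F$ is almost constant. The coefficients of $\G^{(\kappa)}$ are continuous in $\kappa\in(0,\infty]$, with $\theta^{(\infty)}=\prod_j\lambda_j^{-1/2}$.

\begin{lemma}\label{lem:corr}
Let $d_i\geq1$, $\eta>0$ and $\kappa_1\in(0,\infty]$. There is a smooth function $\chi\leq0$ on the projective tangent bundle of $\M_i$ such that $F=\log|y|+\chi$ satisfies $\G F\leq\Lambda_i+\eta$ for $\kappa=\kappa_1$. If $\M_i$ contains a regular point, one can achieve $|\G F-\Lambda_i|\leq\eta$ for all $\kappa$ in a neighbourhood of $\kappa_1$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_1$. The function $Q=\G\log|y|$ is smooth on the compact projective bundle. Let $\mathcal P_t$ be the semigroup on that bundle. Put $\chi=\frac1T\int_0^T(T-t)\mathcal P_tQ\,\dd t-C_T$, with $C_T$ so large that $\chi\leq0$. Then
\[
\G F=\frac1T\int_0^T\mathcal P_tQ\,\dd t=\frac1T\,\Exp\log\frac{|D\psi_T(w)y|}{|y|}.
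\]
Choose $T_1$ such that $\phi(w)=\Exp\log\|D\psi_{T_1}(w)\|$ has $\rho_i$-mean at most $T_1(\Lambda_i+\eta/2)$. For $T=kT_1$ we have $\G F\leq T^{-1}\sum_{j<k}\Exp\phi(\psi_{jT_1}(w))$. An elliptic diffusion on a compact connected manifold is uniformly ergodic. This proves the first claim for large $k$.

If there is a regular point, then $\mathcal P_t$ is uniquely ergodic by Lemma~\ref{lem:erg}. Hence $\G F$ converges uniformly to a constant as $T\nearrow\infty$. So for some $T$, and all $\kappa$ near $\kappa_1$, the oscillation of $\G^{(\kappa)}F$ is at most $\eta$. Finally, $\min\G F\leq\Lambda_i\leq\max\G F$ by It\^o's formula. Here we use that the average of $\log|Ay|$ over unit vectors $y$ differs from $\log\|A\|$ by a bounded amount.
\end{proof}

\section{Estimates on the top Lyapunov exponent}\label{sec:lyap}

Parameters are chosen in the order $\eta$, $\chi$, $\delta$, $\eps$. We write $u_k=u(kt_0)$ and $h_k=h(kt_0)$. Step $k$ leads from time $kt_0$ to time $(k+1)t_0$, and the steps are driven by independent copies of $\sqrt\eps Z$.

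\subsection{General upper bounds}

Define the norms
\[
|h|_f:=\max\big(|y|,\ \delta^{-1/2}\|h-y\|\big)\ \text{ for }f\in\U_\delta,\qquad|h|_f:=\|h\|\ \text{ otherwise},
\]
and, for $f\in\U_\delta$ and $h\neq0$, the cones
\[
\K:=\{(f,h):|y|=|h|_f\}\ \subset\ \K^+:=\{(f,h):|y|\geq\tfrac12|h|_f\}.
\]

\begin{lemma}\label{lem:cone}
Let $\delta$ be small, $f\in\U_\delta$, and let the step be quiet. If $(f,h)\in\K^+$, then $(f',h')\in\K$. Otherwise $|h'|_{f'}\leq\frac23|h|_f$.
\end{lemma}

\begin{proof}
Since $\|h\|\leq2|h|_f$, \eqref{eq:step} gives $|y'-y|\leq\frac16|h|_f$ and $\delta^{-1/2}\|h'-y'\|\leq\frac13|h|_f$. In the first case $|y'|\geq\frac13|h|_f$, and in the second $|y'|\leq\frac23|h|_f$.
\end{proof}

Take $\chi$ and $F=\log|y|+\chi$ from Lemma~\ref{lem:corr}, with $\chi=0$ at isolated minima. For $(f,h)\in\K^+$ with $f\in\U_\delta^i$ put
\[
\mathcal D(f,h):=\Exp\big[(F(w',y')-F(w,y)-\mu_it_0)\one_{\mathrm{quiet}}\big].
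\]
The term $\mu_it_0$ undoes the normalisation in $h'$, and $\mathcal D$ is unchanged when $h$ is rescaled. Apply Lemma~\ref{lem:gen} if $d_i\geq1$, and \eqref{eq:step} if $d_i=0$. For small $\delta$ and $\eps$ we obtain
\begin{equation}\label{eq:drift}
\mathcal D(f,h)\leq t_0s_i(\Lambda_i+2\eta),\qquad\text{and}\quad\mathcal D(f,h)\geq t_0s_i(\Lambda_i-2\eta)\ \text{ if $\M_i$ has a regular point.}
\end{equation}
Finally, set
\[
\Xi(f,h):=\log|h|_f+\chi(w,y)\one_{\K^+}(f,h),\qquad\Xi_k:=\Xi(u_k,h_k).
\]
The difference $\Xi(f,h)-\log\|h\|$ is bounded by a constant depending on $\delta$ and $\chi$.

\begin{theorem}\label{thm:upper}
For every $\kappa>0$ and $\eta>0$ there is $\eps_0>0$ such that, for $\eps\leq\eps_0$,
\[
\ltop\leq\sum_{i=1}^m\p_is_i(\Lambda_i+\eta).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:J}, $J(t_0,0)$ is bounded from $L^2$ to $\C$. It is therefore Hilbert--Schmidt on $L^2$, with a deterministic bound. Let $\zeta$ be an independent spatial white noise and put $h_k=J(kt_0,0)\zeta$ for $k\geq2$. Then $\Exp\|h_2\|<\infty$. Also $h_k\neq0$ almost surely, since $J(t,0)\neq0$ by Lemma~\ref{lem:barrier} below. Projecting onto a top singular vector gives
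\begin{equation}\label{eq:HS}
\Exp\log\|J(kt_0,0)\|_{L^2\to L^2}\leq\Exp\log\|h_k\|_2+C\leq\Exp\,\Xi_k+C_{\delta,\chi}.
\end{equation}

Suppose that $u_k\in\U_\delta^i$ and that step $k$ is quiet. If $(u_k,h_k)\in\K^+$, then Lemma~\ref{lem:cone} gives
\[
\Xi_{k+1}-\Xi_k\leq F(w',y')-F(w,y)-\mu_it_0 .
\]
Otherwise it gives $\Xi_{k+1}-\Xi_k\leq\log\frac23-\mu_it_0$, because $\chi\leq0$. In all remaining cases the increment is at most $C_{\delta,\chi}$, by \eqref{eq:J}, and these cases have exponentially small probability. By \eqref{eq:drift} and Lemma~\ref{lem:laplace}, for small $\eps$,
\[
\Exp[\Xi_{k+1}-\Xi_k]\leq t_0\sum_i\nu(\U_\delta^i)s_i(\Lambda_i+2\eta)+C_{\delta,\chi}\ee^{-c_\delta/\eps}\leq t_0\sum_i\p_is_i(\Lambda_i+3\eta).
\]
Sum over $k$, use \eqref{eq:HS} and \eqref{eq:lyap}, and rename $\eta$.
\end{proof}

\subsection{Lower bounds}

In this subsection each $\M_i$ contains a regular point $w_i$. For a solution $h$ of \eqref{eq:lin} in $H^1$ we study the Dirichlet quotient
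\[
N(t):=\kappa\|\nabla h(t)\|_2^2\,/\,\|h(t)\|_2^2 .
\]

\begin{lemma}\label{lem:barrier}
Let $u$ be any continuous path, $h(s)\in H^1\setminus\{0\}$, and $\beta=1+\sup_{[s,t]}\|\nabla^2V(u)\|$. Then $h$ does not vanish on $[s,t]$. On this interval
\[
\Big|\frac{\dd}{\dd t}\log\|h\|_2+N\Big|\leq\beta,\qquad N\leq N(s)+C\beta^2,
\]
where $C$ does not depend on $t-s$.
\end{lemma}

\begin{proof}
We have $h\in L^2_tH^2\cap H^1_tL^2$. As long as $h\neq0$, the first bound is the energy identity. With $\hat h=h/\|h\|_2$ and $q=(-\kappa\Delta-N)\hat h$ we also have
\[
\tfrac12\dot N=-\|q\|_2^2-\langle q,\nabla^2V(u)\hat h\rangle .
\]
Now $\|q\|_2$ is at least the distance from $N$ to the spectrum $\{4\pi^2\kappa k^2:k\geq0\}$. Hence $N$ cannot cross upwards any level whose distance from the spectrum exceeds $\beta$. An interval of length $\ell$ contains at most $1+C\sqrt\ell$ spectral values. So the $\beta$-neighbourhood of the spectrum covers at most $2\beta(1+C\sqrt{\ell+2\beta})$ of $(N(s),N(s)+\ell)$. This is less than $\ell$ if $\ell$ is a large multiple of $\beta^2$, which proves the second bound. The two bounds together prevent $h$ from vanishing.
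\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:kick}
Let $\delta$ be small and let $\eps$ be small depending on $\delta$. Let $\|u(0)-w_i\|<\delta$ and $h_0\in H^1\setminus\{0\}$ be deterministic, and put $l=\lceil\eps^{-1/2}\rceil$. Then
\begin{enumerate}[i.]
\item $\Prob\big(N(t_0)\leq\frac12N(0)+\eps^{-1/2}\big)\geq\frac13$;
\item $\Prob\big((u_l,h_l)\in\K\big)\geq\frac13$, provided that $N(0)\leq2\exp(\eps^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise $\|h_0\|_2=1$ and replace $h(t)$ by $\ee^{\mu_it}h(t)$. Neither event is affected. Let $\Omega_0$ be the event that the first $l$ steps are quiet. Then $\Prob(\Omega_0)\to1$ as $\eps\searrow0$, and on $\Omega_0$ we have $\|u(t)-w_i\|\leq C\delta$ for $t\leq t_0$.

\emph{Step 1: the second path.} By (R1), $\sum_\tau|\nabla^3V(w_i)[\tau,a,\cdot]|^2\geq c|a|^2$, where $\tau$ runs through an orthonormal basis of $E_{w_i}$. For one of these $\tau$, the symmetric matrix $A=\nabla^3V(w_i)[\tau,\cdot,\cdot]$ thus satisfies $\|Ah_0\|_2\geq c$. Put
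\[
t_*=\frac{\delta^2}{1+N(0)},\qquad\alpha(t)=\eps\,t(t_*-t)_+,\qquad\sigma=\int_0^{t_*}\alpha=\frac{\eps t_*^3}6,\qquad\phi(t)=\alpha(t)A\,\ee^{t\kappa\Delta}h_0 .
\]
Since $\|\ee^{t\kappa\Delta}h_0\|\leq Ct^{-1/4}$ for $t\leq1$, we have $\|\phi(t)\|+\|(\partial_t-\kappa\Delta)\phi(t)\|_2\leq C\eps$. The path $\tilde u=u+\phi$ solves \eqref{eq:spde} with the additional adapted forcing
\[
(\partial_t-\kappa\Delta)\phi+\nabla V(u+\phi)-\nabla V(u).
\]
Switch this forcing off when $\|u-w_i\|$ first reaches $1$. This has no effect on $\Omega_0$, and the forcing then has norm at most $C\eps$ in $L^2(\RR_{>0}\times\TT)$. Girsanov's theorem and Pinsker's inequality give, for every measurable set $\Gamma$ of paths,
\[
\Prob(\Omega_0\cap\{\tilde u\in\Gamma\})\leq\Prob(u\in\Gamma)+C\sqrt\eps .
\]
Both events in the lemma have the form $\{u\in\Gamma\}$. It therefore suffices to show that, on $\Omega_0$, at least one of $u,\tilde u$ lies in $\Gamma$. Indeed, then $\Prob(\Omega_0)\leq2\Prob(u\in\Gamma)+C\sqrt\eps$. From now on we work on $\Omega_0$.

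\emph{Step 2: the difference of the tangent vectors.} Define $\tilde h$ like $h$, but along $\tilde u$. Then $v=\tilde h-h$ solves
\[
(\partial_t-\kappa\Delta)v=-(\nabla^2V(\tilde u)-\mu_i)v-r,\qquad r=(\nabla^2V(\tilde u)-\nabla^2V(u))h,\qquad v(0)=0 .
\]
For $t\leq t_*$ we have $\|\ee^{t\kappa\Delta}h_0-h_0\|_2\leq\sqrt{tN(0)}\leq\delta$. By Duhamel's formula, also $\|h(t)-h_0\|_2\leq C\delta$. Hence, for $\eps\leq\delta$,
\[
\big\|r(t)-\alpha(t)\nabla^3V(w_i)[Ah_0,h_0,\cdot]\big\|_1\leq C\delta\,\alpha(t).
\]
By \eqref{eq:J}, $\|v(t)\|_1\leq C\sigma$ for $t\leq t_0$. Since $r=0$ after time $1$ and $t_0\geq2$, also $\|v(t_0)\|\leq C\sigma$. Now test the equation with the constant $\tau$. As $|(\nabla^2V(\tilde u)-\mu_i)\tau|\leq C\delta$ on $[0,t_0]$, we find
\[
\big|\tau\cdot\bar v(t_0)+\sigma\|Ah_0\|_2^2\big|\leq C\delta\sigma .
\]
For small $\delta$, the vector $v_1=v(t_0)$ thus satisfies
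\begin{equation}\label{eq:diff}
\|v_1\|\leq C\sigma,\qquad\|v_1\|_2\geq c\sigma,\qquad|y(u_1,v_1)|\geq c\sigma,
\end{equation}
with $c,C$ independent of $\delta$.

\emph{Step 3: proof of i.} By \eqref{eq:diff}, one of $h(t_0),\tilde h(t_0)$ has $L^2$ norm at least $c\sigma/2$. For this one, the first bound of Lemma~\ref{lem:barrier} gives $\int_0^{t_0}N\leq C+\log(1/\sigma)$. Apply the second bound from a time at which $N$ is minimal. For small $\eps$ we get
\[
N(t_0)\leq C_\delta+\log(1/\eps)+3\log(1+N(0))\leq\tfrac12N(0)+\eps^{-1/2}.
\]

\emph{Step 4: proof of ii.} After time $t_0$ the two paths coincide, so Lemmas~\ref{lem:step} and \ref{lem:cone} apply to $h$, $\tilde h$ and $v$. By \eqref{eq:diff}, $v_1$ lies in a cone $\|v-y\|\leq C_1|y|$, with $C_1\geq1$ independent of $\delta$. For small $\delta$, \eqref{eq:step} shows that this cone is invariant and that $|y'|\geq\frac9{10}|y|$ in it. Hence $\|v_l\|\geq c\sigma(9/10)^l$.

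Suppose that neither $(u_l,h_l)$ nor $(u_l,\tilde h_l)$ is in $\K$. By Lemma~\ref{lem:cone}, neither pair was in $\K^+$ at the indices $1,\dots,l-1$, and so $\|v_l\|\leq C_\delta(2/3)^l$. Since $\log(1/\sigma)\leq C_\delta\,\eps^{-1/4}$ and $l\geq\eps^{-1/2}$, this is a contradiction for small $\eps$.
\end{proof}

In the rest of this subsection $\delta$ is fixed, and constants may depend on $\delta$ and $\chi$.

\begin{lemma}\label{lem:steer}
Let $\mathsf S_k^i$ be the event that $\|u_k-w_i\|<\delta$ and $\sup_{t\leq kt_0}\|u(t)\|\leq C(1+\|f\|)$, where $f=u(0)$.
\begin{enumerate}[i.]
\item For every $R>0$ and small $\eps$, $\Prob(\mathsf S_1^i)\geq\ee^{-C_R/\eps}$ for all $\|f\|\leq R$.
\item For every $\alpha>0$ there is $k_0$ such that, for small $\eps$, $\Prob(\mathsf S^i_{k_0})\geq\ee^{-\alpha/\eps}$ for all $f\in\U_\delta^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded path on a fixed time interval with $\phi(0)=f$. Write $\phi=S(f,z_\phi)$ and $I=\int\|(\partial_t-\kappa\Delta)\phi+\nabla V(\phi)\|_2^2\,\dd t$. The Cameron--Martin formula and Jensen's inequality give
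\[
\Prob(\|\sqrt\eps Z-z_\phi\|\leq r)\geq\ee^{-I/(4\eps)}\,\Prob(\|\sqrt\eps Z\|\leq r).
\]
Since $S$ is Lipschitz on bounded sets, $\Prob(\sup_t\|u-\phi\|<\delta)\geq\frac12\ee^{-I/(4\eps)}$ for small $\eps$.

For i., take $\phi(t)=w_i+(1-t)_+\ee^{t\kappa\Delta}(f-w_i)$, for which $I\leq C_R$. For ii., let $2T=k_0t_0$ and follow $S_t(f,0)$ up to time $T$. Let $\Gamma:[0,1]\to\M_i$ be a shortest geodesic from $\Phi(f)$ to $w_i$, and continue with
\[
\phi(T+t)=\Gamma(t/T)+(1-t)_+\ee^{t\kappa\Delta}\big(S_T(f,0)-\Phi(f)\big).
\]
As $\nabla V=0$ on $\M_i$, we get $I\leq C/T+C\ee^{-2\gamma T}$. This is below $\alpha$ for large $k_0$.
\end{proof}

From now on $u$ is stationary and $h(0)$ is a non-zero constant, so that $N(0)=0$.

\begin{proposition}\label{prop:moments}
For small $\eps$ and $q=1/\eps$ we have $\sup_{t\geq0}(\Exp N(t)^q)^{1/q}\leq\eps^{-C}$.
\end{proposition}

\begin{proof}
Divide time into blocks of length $2t_0$. Let $u^j,N^j$ be the values at the start of block $j$. Call this block a success if $N^{j+1}\leq\frac12N^j+\eps^{-1}$.

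By \eqref{eq:apriori} and \eqref{eq:Z}, $\|u^{j+1}\|\leq\frac12\|u^j\|+\zeta_j$, where the $\zeta_j$ are i.i.d.\ and each of their moments is bounded uniformly. Over $k$ consecutive blocks starting from $j_0$ this gives $\sum\|u^j\|\leq2\|u^{j_0}\|+2\sum\zeta_j$. Let $G$ be the number of these blocks with $\|u^j\|\leq R$. For a large fixed $R$, Markov's inequality with eighth moments yields $\Prob(G<k/2)\leq Ck^{-4}$.

By Lemmas~\ref{lem:steer}.i, \ref{lem:barrier} and \ref{lem:kick}.i, a block with $\|u^j\|\leq R$ is a success with conditional probability at least $p=\ee^{-C/\eps}$. The number $\Sigma$ of successes among the $k$ blocks therefore satisfies $\Exp[2^{-\Sigma}(1-p/2)^{-G}]\leq1$. Hence
\begin{equation}\label{eq:succ}
\Exp\,2^{-\Sigma}\leq(1-p/2)^{k/2}+Ck^{-4}.
\end{equation}

Let $t$ lie in block $j_*$. For $j\leq j_*$ let $\Sigma_j$ be the number of successes strictly between $j$ and $j_*$, and let $b_j=\eps^{-1}+\sup_{\text{block }j}\|\nabla^2V(u)\|^2$. Apply Lemma~\ref{lem:barrier} once to each whole stretch between successes. Every later success halves the contribution of that stretch, so
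\[
N(t)\leq C\sum_{r\geq0}2^{-r}\max\{b_j:\Sigma_j=r\}\leq C\max_{j\leq j_*}2^{-\Sigma_j/2}b_j .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:succ} and \eqref{eq:mom},
\[
\Exp N(t)^q\leq C^q\sum_{j\leq j_*}(\Exp\,2^{-\Sigma_j})^{1/2}(\Exp\,b_j^{2q})^{1/2}\leq\frac Cp\,(Cq^C)^q .
\]
The claim follows, because $p^{-1/q}$ is bounded.
\end{proof}

\begin{proposition}\label{prop:incone}
For small $\eps$ and all sufficiently large $k$ we have $\Prob((u_k,h_k)\notin\K)\leq\ee^{-c/\eps}$.
\end{proposition}

\begin{proof}
Call an index $j$ admissible if $u_j\in\U_\delta$ and $N(jt_0)\leq\exp(\eps^{-1/4})$. By Lemma~\ref{lem:laplace}, Proposition~\ref{prop:moments} and \eqref{eq:Z}, there is $c_1>0$ such that each $j$ is admissible and starts a quiet step with probability at least $1-\ee^{-c_1/\eps}$.

Take $k_0$ from Lemma~\ref{lem:steer}.ii with $\alpha=c_1/4$. A trial consists of $k_0+l$ consecutive steps. By Lemmas~\ref{lem:steer}.ii, \ref{lem:barrier} and \ref{lem:kick}.ii, a trial with an admissible start ends in $\K$ with conditional probability at least $\frac13\ee^{-c_1/(4\eps)}$.

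Consider $L=\lceil\ee^{c_1/(2\eps)}\rceil$ consecutive trials ending at index $k$. Quiet steps preserve $\K$. Hence
\[
\Prob((u_k,h_k)\notin\K)\leq L(k_0+l)\,\ee^{-c_1/\eps}+\big(1-\tfrac13\ee^{-c_1/(4\eps)}\big)^L\leq\ee^{-c_1/(3\eps)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume that each $\M_i$ contains a regular point. For every $\kappa_0>0$ and $\eta>0$ there is $\eps_0>0$ such that, for $\eps\leq\eps_0$ and $\kappa\geq\kappa_0$,
\[
\Big|\ltop-\sum_{i=1}^m\p_is_i\Lambda_i\Big|\leq\eta\sum_{i=1}^m\p_is_i .
\]
The assumption holds whenever $n\geq2$ and all $\M_i$ are hypersurfaces.
\end{theorem}

\begin{proof}
The last statement is Lemma~\ref{lem:hyp}. By Lemma~\ref{lem:corr} and compactness of $[\kappa_0,\infty]$, finitely many functions $\chi$ serve for all $\kappa\geq\kappa_0$, and the $\Lambda_i$ are bounded. Thus \eqref{eq:drift} and the proof of Theorem~\ref{thm:upper} are uniform in $\kappa$. It remains to prove the lower bound.

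If $(u_k,h_k)\in\K$, $u_k\in\U^i_\delta$ and step $k$ is quiet, then
\[
\Xi_{k+1}-\Xi_k=F(w',y')-F(w,y)-\mu_it_0 .
\]
In all cases, Lemma~\ref{lem:barrier} and $\|h\|_2\leq\|h\|\leq C(1+N)^{1/2}\|h\|_2$ give
\[
\Xi_{k+1}-\Xi_k\geq-C\Big(1+N(kt_0)+\sup_{\text{step }k}\|\nabla^2V(u)\|^2\Big).
\]
By Proposition~\ref{prop:moments} and \eqref{eq:mom}, the right side has norm at most $\eps^{-C}$ in $L^2(\Prob)$. Now use \eqref{eq:drift}, Proposition~\ref{prop:incone} and the Cauchy--Schwarz inequality. For large $k$,
\[
\Exp[\Xi_{k+1}-\Xi_k]\geq t_0\sum_i\nu(\U_\delta^i)s_i(\Lambda_i-2\eta)-\eps^{-C}\ee^{-c/\eps}\geq t_0\sum_i\p_is_i(\Lambda_i-3\eta).
\]
Since $\Xi_k\leq\log\|J(kt_0,0)\|+C$, the claim follows after renaming $\eta$.
\end{proof}

\subsection{Degenerate minima: explicit cases}

\begin{corollary}\label{cor:radial}
Let $n\geq2$ and assume \eqref{eq:radial}. For every $\kappa_0>0$,
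\[
\lim_{\eps\searrow0}\ \sup_{\kappa\geq\kappa_0}\Big|\frac{\ltop}{\eps}+(n-1)\sum_{i=1}^m\frac{\p_i}{r_i^2}\Big|=0,\qquad\text{where }\ \p_i\propto\frac{r_i^{n-1}}{\sinh\big(r_i\sqrt{g''(r_i^2)/\kappa}\big)} .
\]
\end{corollary}

\begin{proof}
Assumption~\ref{ass:MB} holds and Theorem~\ref{thm:sharp} applies. On the sphere of radius $r=r_i$ the only positive eigenvalue is $4r^2g''(r^2)$. This gives the weights and shows that $\theta^{(\kappa)}$ is constant on the sphere. In It\^o form, \eqref{eq:flow} reads $\dd w=\sqrt2P_w\,\dd B-(n-1)r^{-2}w\,\dd t$. Its linearisation is
\[
\dd y=-\sqrt2\,r^{-2}\big(y\,(w\cdot\dd B)+w\,(y\cdot\dd B)\big)-(n-1)r^{-2}y\,\dd t .
\]
It\^o's formula gives $\dd\log|y|=-\sqrt2\,r^{-2}w\cdot\dd B-(n-1)r^{-2}\,\dd t$. Hence $\Lambda_i=-(n-1)/r_i^2$.
\end{proof}

\begin{corollary}\label{cor:curves}
If $\M_i$ is a closed curve with arc length $s$ and curvature $\mathsf k$, then
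\[
\Lambda_i=-\int_{\M_i}\big(\mathsf k^2+|\partial_s\log\theta^{(\kappa)}|^2\big)\,\dd\rho_i<0 .
\]
Consequently, if all $d_i\leq1$, then for every $\kappa>0$ we have $\ltop<0$ for small $\eps$.
\end{corollary}

\begin{proof}
Write $\theta=\theta^{(\kappa)}$ and let $\mathsf t$ be the unit tangent. Since $\mathsf t\cdot\mathsf t'=0$, \eqref{eq:flow} is the It\^o equation $\dd s=(\log\theta)'\,\dd t+\sqrt2\,\mathsf t\cdot\dd B$. Thus $\dd\log|y|=((\log\theta)''-\mathsf k^2)\,\dd t+\sqrt2\,\mathsf t'\cdot\dd B$. Average against $\rho_i$ and integrate by parts. A closed curve has $\mathsf k\not\equiv0$. The last claim follows from Theorem~\ref{thm:upper}.
\end{proof}

\begin{example}\label{ex:product}
The hypothesis of Theorem~\ref{thm:sharp} cannot be omitted. Let $V_0$ be a smooth potential on $\RR^2$ as in Corollary~\ref{cor:radial}, with two radii $r_1\neq r_2$ and weights $\p_1,\p_2$. Then $V(a,b)=V_0(a)+V_0(b)$ satisfies Assumptions~\ref{ass:gen} and \ref{ass:MB} on $\RR^4$. The system consists of two independent copies of the same equation, so $\ltop/\eps\to-\sum_i\p_i/r_i^2$. The minima form four flat tori with weights $\p_i\p_j$ and exponents $-\max(r_i,r_j)^{-2}$. The weighted mean of these exponents is strictly larger than the limit.
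\end{example}

\subsection{The sombrero potential beyond small noise}\label{sec:beyond}

\begin{proposition}\label{prop:sombrero}
Let $V(u)=\frac14(|u|^2-1)^2$, $n\geq2$ and $\kappa_0>0$. Then $\ltop<0$ for all $(\eps,\kappa)$ outside a compact subset of $(0,\infty)\times[\kappa_0,\infty)$. In particular, there is $\kappa_1=\kappa_1(n)$ such that $\ltop<0$ for all $\kappa\geq\kappa_1$ and all $\eps>0$.
\end{proposition}

\begin{proof}
It suffices to prove eventual negativity along sequences of three types. The type $\eps\to0$ is covered by Corollary~\ref{cor:radial}. For the other two we use the energy estimate, as in \cite{FGSa,GT}. Since $\nabla^2V(u)\geq|u|^2-1$, it gives
\[
\ltop\leq1-\int e\,\dd\nu,\qquad e(u):=\inf_{\|h\|_2=1}\Big(\kappa\|\nabla h\|_2^2+\int_\TT|u|^2|h|^2\Big)\geq\min_\TT|u|^2 .
\]
Below, $\Exp_\nu$ denotes integration against $\nu$.

\emph{The case $\eps\to\eps_*\in(0,\infty)$, $\kappa\to\infty$.} By \eqref{eq:gibbs} and \eqref{eq:dom}, $u$ converges in law to a constant $a$ with density proportional to $\ee^{-V/\eps_*}$. The density of $|a|^2$ is a Gaussian centred at $1$, multiplied by the non-decreasing and non-constant weight $t^{n/2-1}\one_{t>0}$. Hence $\Exp|a|^2>1$, and Fatou's lemma gives $\liminf\Exp_\nu e>1$.

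\emph{The case $\eps\to\infty$.} Let $\mathcal Z(b)$ be the right side of \eqref{eq:gibbs} with $G=1$ and $\V$ replaced by $b\V$. Since $\V(u)\geq|\bar u|^4/8-1$, we have $\mathcal Z(\frac12)\leq C\eps^{n/4}$. Restricting to $|a|\leq1$ and $\|X\|\leq\eta$ gives $\mathcal Z(1)\geq c_\eta\ee^{-C\eta^4\eps}$ for every $\eta>0$. By Jensen's inequality,
\[
\Exp_\nu\V\leq2\eps\log\big(\mathcal Z(\tfrac12)/\mathcal Z(1)\big)=o(\eps^2),\qquad\text{so that}\quad\Exp_\nu\|u\|_2^2=o(\eps).
\]
Put $H=\eps^{-1}\int_\TT\partial_1V(u)$. Integration by parts in the first coordinate of $a$ in \eqref{eq:gibbs} gives
\[
\Exp_\nu H^2=\eps^{-1}\Exp_\nu\int_\TT\partial_1^2V(u)\leq3\eps^{-1}\Exp_\nu\|u\|_2^2\to0 .
\]
Apply the same integration by parts to the first component of $u(x)$, truncated at $\pm2$. This gives $\nu(|u(x)|<2)\leq2\Exp_\nu|H|\to0$. So the measure of $A=\{x:|u(x)|<2\}$ tends to zero in probability. For $\|h\|_2=1$ we have $\int_A|h|^2\leq C|A|(1+\kappa\|\nabla h\|_2^2)$. Hence $e(u)\geq3$ whenever $4C|A|\leq1$, and $\liminf\Exp_\nu e\geq3$.
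\end{proof}

\section{Synchronisation by noise}\label{sec:sync}

In this section only Assumption~\ref{ass:gen} is imposed. We fix $\eps,\kappa>0$ and $\lambda$ with $\ltop<\lambda<0$. For a set $K$ let $\mathsf E(K)$ be the event
\[
\limsup_{t\nearrow\infty}\frac1t\log\diam_{\|\cdot\|}\varphi_t(K)\leq\lambda .
\]

\begin{proposition}[Local asymptotic stability]\label{prop:local}
There is a deterministic open ball $K_0\subset\C$ with $\Prob(\mathsf E(K_0))>0$.
\end{proposition}

\begin{proof}
Choose $T$ with $\Exp\log\|J(T,0)\|<\lambda T$. Put
\[
\ell_j=\sup_{\|f-u(jT)\|\leq r}\|D\varphi_T(\vartheta_{jT}\omega)(f)\|\leq\ee^{C_0T}.
\]
By continuity of $D\varphi_T$ and monotone convergence, $\Exp\log\ell_0<\lambda T$ for small $r$. The sequence $(\ell_j)$ is stationary. By Birkhoff's theorem, with positive probability,
\[
L:=\sup_{k\geq0}\ee^{-\lambda kT}\prod_{j<k}\ell_j<\infty .
\]
If $\|f-u(0)\|\leq r/L$, induction gives $\|\varphi_{kT}f-u(kT)\|\leq r\ee^{\lambda kT}$ for all $k$. Intermediate times cost a factor $\ee^{C_0T}$. Since $u(0)$ is independent of the future noise, Fubini's theorem provides a deterministic centre and radius.
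\end{proof}

\begin{proposition}[Contraction of large sets]\label{prop:control}
For every $R>0$ and every open ball $K_0\subset\C$ there is $T$ such that, with positive probability, $\varphi_Tf\in K_0$ for all $\|f\|\leq R$.
\end{proposition}

\begin{proof}
Shrinking $K_0$, we may assume that its centre $f_0$ is smooth. Let $R'=R+C_0/c_0$. Choose $a\in\RR^n$ such that $\nabla^2V\geq c_0$ on the closed ball of radius $R'$ around $a$. Let $\phi$ move linearly from $0$ to $a$ during $[0,1]$, rest at $a$ until time $T-1$, and then move linearly to $f_0$. Then $\phi=S(0,z)$ for a Cameron--Martin path $z$.

By \eqref{eq:diffs}, $\|S_t(f,z)-\phi(t)\|\leq R'$ for all $t\leq T$ and $\|f\|\leq R$. During $[1,T-1]$ these solutions therefore take values in the ball of convexity. Lemma~\ref{lem:kato} gives
\[
\|S_T(f,z)-f_0\|\leq\ee^{C_0}\ee^{-c_0(T-2)}R' .
\]
For large $T$ this is less than half the radius of $K_0$. The claim follows, since $S_T$ is Lipschitz on bounded sets and $z$ lies in the support of the law of $\sqrt\eps Z$.
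\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Let $K\subset L^2$ be bounded. By Appendix~\ref{app:sup}, $R_k=\sup_{f\in K}\|\varphi_kf\|$ is finite for $k\geq1$, and $R_{k+1}\leq\ee^{-c_0}R_k+\zeta_k$ with integrable i.i.d.\ $\zeta_k$. By the law of large numbers there is a deterministic $R$ such that $R_k\leq R$ infinitely often, almost surely.

At each such time $k$, the conditional probability of $\mathsf E(K)$ given the past is at least a fixed positive constant. This follows from Propositions~\ref{prop:control} and \ref{prop:local} and the independence of the increments of the noise. L\'evy's zero-one law gives $\Prob(\mathsf E(K))=1$. Let $K$ run through the balls of integer radius, and let $\lambda\searrow\ltop$ along a sequence. This proves the stated rate.

By \eqref{eq:apriori} and \eqref{eq:Z}, $\|\varphi_s0\|$ is bounded in probability, uniformly in $s\geq0$. Together with the cocycle property and the decay of diameters, this shows that $\varphi_t(\vartheta_{-t}\omega)0$ is Cauchy in probability in $\C$. Its limit $a(\omega)$ attracts all bounded subsets of $L^2$ in probability. By continuity, $\varphi_t(\omega)a(\omega)=a(\vartheta_t\omega)$ almost surely. This proves i.

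Part ii.\ follows from Theorem~\ref{thm:upper} and Corollaries~\ref{cor:radial} and \ref{cor:curves}.
\end{proof}

\appendix

\section{The Weingarten map and regular points}

Let $\mathrm{II}$ be the second fundamental form of $\M_i$. For a normal vector $\mathsf n$, the Weingarten map $W_{\mathsf n}$ is defined by $W_{\mathsf n}\tau\cdot\tau'=\mathrm{II}(\tau,\tau')\cdot\mathsf n$.

\begin{lemma}\label{lem:hyp}
If $d_i=n-1\geq1$, then $\M_i$ contains a regular point.
\end{lemma}

\begin{proof}
Let $w\in\M_i$ maximise $|w|$, and let $\mathsf n$ be a local unit normal. At $w$ the map $W=W_{\mathsf n}$ is definite, hence invertible. By the Gauss equation $R(\tau,\tau')=W\tau\wedge W\tau'$, which gives (R2).

Along $\M_i$ we have $\nabla^2V=\lambda_1\,\mathsf n\otimes\mathsf n$. Differentiating in the direction $\tau$ yields
\[
\nabla^3V(w)[\tau,a,\cdot]=(\partial_\tau\lambda_1)(\mathsf n\cdot a)\,\mathsf n-\lambda_1(\mathsf n\cdot a)\,W\tau-\lambda_1(W\tau\cdot a)\,\mathsf n .
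\]
Suppose that this vanishes for all $\tau$. The tangential part gives $\mathsf n\cdot a=0$. The normal part then gives $a=0$. This is (R1).
\end{proof}

\begin{lemma}\label{lem:erg}
If $d_i\geq1$ and (R2) holds at some $w\in\M_i$, then the projective process of \eqref{eq:flow} has a unique invariant probability measure.
\end{lemma}

\begin{proof}
The noise fields $X_e=Pe$, $e\in\RR^n$, have covariant derivative $W_{e^\perp}$, where $e^\perp=e-Pe$. Hence $[X_e,X_{e'}]=W_{e'^\perp}X_e-W_{e^\perp}X_{e'}$. For $e,e'\in T_w\M$ this field vanishes at $w$. Its derivative there is
\[
v\mapsto W_{\mathrm{II}(v,e)}e'-W_{\mathrm{II}(v,e')}e=-R(e,e')v .
\]
By (R2), the lifts of these brackets to the projective bundle span the vertical directions over $w$. The lifted noise fields thus satisfy H\"ormander's condition on a connected open neighbourhood $O$ of the fibre over $w$.

The flows of the fields $\pm X_e$ lead from any point to this fibre. By Chow's theorem they lead from there to any point of $O$. By the support theorem, every invariant probability measure charges every non-empty open subset of $O$. By H\"ormander's theorem it has a smooth density on $O$, which is then positive on an open dense subset. So no two invariant measures are mutually singular, and uniqueness follows.
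\end{proof}

\section{Estimates in the supremum norm}\label{app:sup}

\begin{lemma}\label{lem:kato}
Let $v$ be a mild solution of $(\partial_t-\kappa\Delta)v=G$, with $G$ continuous. Suppose that $G\cdot v\leq a|v|^2+b|v|$ for constants $a\in\RR$ and $b\geq0$. Then, pointwise,
\[
|v(t)|\leq\ee^{at}\ee^{t\kappa\Delta}|v(0)|+b\int_0^t\ee^{as}\,\dd s .
\]
\end{lemma}

\begin{proof}
By convexity, $v_r=(|v|^2+r^2)^{1/2}$ satisfies $(\partial_t-\kappa\Delta)v_r\leq av_r+b+|a|r$ weakly. Apply the scalar maximum principle and let $r\searrow0$.
\end{proof}

By Assumption~\ref{ass:gen}.i, along any continuous path and for $p\in[1,\infty]$,
\begin{equation}\label{eq:J}
\|J(t,s)\|_{L^p\to L^p}\leq\ee^{C_0(t-s)},\qquad\|J(s+1,s)\|_{L^1\to\C}\leq C .
\end{equation}
The same bounds hold for differences of solutions driven by the same $z$. Applying Lemma~\ref{lem:kato} with $a=-c_0$ to such differences, and to $S(f,z)-z$, gives
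\begin{align}
\|S_t(f,z)-S_t(\tilde f,z)\|&\leq\|f-\tilde f\|+C_0/c_0,\label{eq:diffs}\\
\|S_t(f,z)\|&\leq\ee^{-c_0t}\|f\|+C\Big(1+\sup_{s\leq t}\|z(s)\|\Big)^C.\label{eq:apriori}
\end{align}
In particular, solutions are global. The stated regularity of $S_t$ follows by differentiating the mild equation and using Gronwall's lemma. The parameter $\kappa$ enters only through $\|\ee^{t\kappa\Delta}\|\leq1$.

The mean $\bar Z$ is a Brownian motion. The process $Z-\bar Z$ has the law of $\kappa^{-1/2}(O(\kappa t)-\ee^{\kappa t\Delta}O(0))$, where $O$ is the stationary Ornstein--Uhlenbeck process with zero spatial mean for $\kappa=1$. By Fernique's theorem and a union bound, its supremum over $[0,T]$ exceeds $x$ with probability at most $C(1+\kappa T)\ee^{-c\kappa x^2}$. Hence, uniformly in $\kappa\geq\kappa_0$,
\begin{equation}\label{eq:Z}
\Prob\Big(\sup_{t\leq T}\|Z(t)\|>x\Big)\leq C_T\,\ee^{-c_Tx^2}.
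\end{equation}
Finally, iterate \eqref{eq:apriori} over unit intervals. For the stationary solution, $\eps\leq1$ and $q\geq1$, this gives
\begin{equation}\label{eq:mom}
\Big(\Exp\sup_{t\leq T}\|u(t)\|^q\Big)^{1/q}\leq C_T\,q^C .
\end{equation}

\end{document}
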